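\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{case}{Case}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\flow}{\varphi}
\newcommand{\oM}{\overline{M}}
\newcommand{\oflow}{\overline{\varphi}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\area}{area}

\title{A short construction of transitive Anosov flows on infinite covers}
\author{Claude}
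\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37D20; Secondary 57M10, 57K32}

\begin{document}

\begin{abstract}
Barthelm\'e and Lu proved that a transitive Anosov flow on a closed $3$-manifold, other than a graph manifold, remains transitive in some infinite cover. In this article we give a short proof that uses neither virtual specialness nor the structure theory of orbit spaces: the cover is obtained by killing high powers of finitely many periodic orbits. The cover is regular, and the argument applies whenever the fundamental group is not virtually solvable, which is the optimal hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A transitive Anosov flow on a closed manifold remains transitive in every finite cover, but in an infinite cover all of its orbits may wander. Transitivity on non-compact manifolds is a classical subject for geodesic flows \cite{Ebe72}. For general Anosov flows, transitivity of a lift appears as a hypothesis in the counting results of Dougall and Sharp \cite{DS21}, and it was characterized for the maximal abelian cover by Gogolev and Rodriguez Hertz \cite{GRH20}. Here we are concerned with existence:

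\begin{question*}
Which transitive Anosov flows on closed $3$-manifolds have a transitive lift to some infinite cover?
\end{question*}

Barthelm\'e and Lu \cite[Theorem 1 and Corollary 3.11]{BL25} showed that such a cover exists if the manifold is not a graph manifold, and also if it is a non-positively curved graph manifold. We give a simpler proof of their theorem, which covers the other graph manifolds at no extra cost.

\begin{thmintro}\label{thm: main}
Let $\flow$ be a transitive Anosov flow on a closed $3$-manifold $M$. Suppose that $M$ is not a graph manifold or, more generally, that $\pi_1(M)$ is not virtually solvable. Then $\flow$ lifts to a transitive flow on an infinite regular cover of $M$.
\end{thmintro}

The hypothesis on $\pi_1(M)$ is also necessary (Proposition \ref{prop: solvable}), so this answers the question completely.

The proof in \cite{BL25} is homological. It takes a pair of oppositely homotopic periodic orbits, supplied by the work of Barbot and Fenley, makes them homologically nontrivial in a finite cover, and then extends the argument of \cite{GRH20} to a suitable abelian cover. The middle step rests on the virtual specialness theorems of Agol \cite{Ago13}, Przytycki--Wise \cite{PW18} and Liu \cite{Liu13}. More recently, Marty \cite{Mar26} proved that Anosov flows on hyperbolic $3$-manifolds are homologically full. Combined with \cite{GRH20}, this shortens the dynamical part of the argument in the hyperbolic case. However, any proof through abelian covers needs a finite cover with positive first Betti number, and for this one again appeals to \cite{Ago13}.

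We avoid homology altogether. Instead of making periodic orbits cancel one another in the deck group, we force finitely many of them to have \emph{finite order} there. There are two steps, and both are proved in full below.

\subsection{Transitivity on covers: A condition on finitely many orbits}

The dynamical step holds in any dimension.

\begin{thmintro}\label{thm: criterion}
Let $\flow$ be a transitive Anosov flow on a closed manifold $M$. There are periodic orbits $\gamma_1,\dots,\gamma_m$ with the following property: if all the lifts of $\gamma_1,\dots,\gamma_m$ to a cover $\oM$ are periodic, then the lifted flow on $\oM$ is transitive.
\end{thmintro}

The proof is the connectedness argument behind Smale's spectral decomposition \cite{Sma67}. It is known that a lift with dense periodic orbits is transitive; this is used in \cite{BL25}, see also \cite{PS25}. What matters for us is that density at a single scale, independent of the cover, is enough.

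\subsection{Infinite covers: Killing high powers}

The topological step does not involve the flow. For a subset $F$ of a group $G$, write $\ncl{F^n}$ for the normal subgroup of $G$ generated by $\{g^n \mid g\in F\}$.

\begin{thmintro}\label{thm: quotient}
Let $M$ be a closed $3$-manifold covered by $\R^3$, with $\pi_1(M)$ not virtually solvable. For every finite set $F\subset\pi_1(M)$, there is $n\geq1$ such that $\pi_1(M)/\ncl{F^n}$ is infinite.
\end{thmintro}

We do not claim this statement as new. For hyperbolic groups, such results are due to Gromov \cite{Gro87}, Ol'shanskii \cite{Ols93} and Delzant \cite{Del96}. We give a direct proof of the case we need (Lemma \ref{lem: hyperbolic}), by estimating the area of a planar surface in two ways. The use of planar surfaces for this purpose is known, and a version is outlined in \cite[\S17.2]{Mor15}. Our lower bound on the area comes from Stokes' theorem, in the spirit of Barge and Ghys \cite{BG88}. For manifolds that are not hyperbolic, we use that a finite-index subgroup maps onto a non-abelian free group. This goes back to Luecke \cite{Lue88}, Kojima \cite{Koj87} and Long--Niblo \cite{LN91}, and we include the short proof.

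The only substantial results that we quote for Theorem \ref{thm: main} are geometrization, on which the proof in \cite{BL25} also depends, and Hempel's residual finiteness theorem.

\begin{rem}
The homological method gives covers with virtually abelian deck group, and a further statement about branching leaves \cite[Theorem 3.9]{BL25}. These are not part of the existence theorem, and we do not recover them.
\end{rem}

\subsection*{Outline}
Section \ref{sec: background} lists the standard facts that we use. Theorem \ref{thm: criterion} is proved in Section \ref{sec: criterion}, and Theorem \ref{thm: quotient} in Section \ref{sec: quotient}. In Section \ref{sec: main}, we deduce Theorem \ref{thm: main} and show that it is sharp.

\section{Background on Anosov flows and $3$-manifolds}\label{sec: background}

All manifolds and covers are connected. We call a flow \emph{transitive} if it has a dense forward orbit.

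Let $\flow$ be an Anosov flow on a closed Riemannian manifold $M$; our reference is \cite{FH19}. If $\flow$ is transitive, then its periodic orbits are dense, by the Anosov closing lemma. We give each cover $\oM$ the lifted metric and the lifted flow $\oflow$. We write $W^{ss}_1(x)$ and $W^{uu}_1(x)$ for the balls of radius $1$ around $x$ in its strong stable and strong unstable leaves. For an orbit $\alpha$, we write $W^s(\alpha)$ and $W^u(\alpha)$ for its weak leaves, which are flow-invariant. We need two properties.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H: expansion} \emph{Expansion.} If $U\subset\oM$ is open and $x\in U$, then for all large $t$,
\[
W^{uu}_1(\oflow^{t}(x))\subset\oflow^{t}(U)
\quad\text{and}\quad
W^{ss}_1(\oflow^{-t}(x))\subset\oflow^{-t}(U).
\]
\item\label{H: product} \emph{Local product structure.} There is $\delta>0$, independent of the cover, such that whenever $p,q\in\oM$ satisfy $d(p,q)<\delta$, the set $\oflow^{\tau}(W^{uu}_1(p))$ meets $W^{ss}_1(q)$ for some $|\tau|\leq1$.
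\end{enumerate}

The constant $\delta$ is independent of the cover because, for nearby points of $M$, the whole configuration in \ref{H: product} can be found in a ball of radius less than the injectivity radius, and such a ball lifts isometrically.

We turn to dimension $3$. A closed $3$-manifold carrying an Anosov flow is covered by $\R^3$ (see e.g., \cite{Fen94}), and every manifold covered by $\R^3$ is irreducible.

\begin{theorem}[Thurston, Perelman; see {\cite[\S1.7]{AFW15}}]\label{thm: geometrization}
A closed, orientable, irreducible $3$-manifold $M$ satisfies one of the following:
\begin{enumerate}[label=(\roman*)]
\item\label{geom: hyperbolic} $M$ is hyperbolic;
\item\label{geom: seifert} $M$ is Seifert fibered;
\item\label{geom: toroidal} a nonempty finite family of disjoint incompressible tori cuts $M$ into pieces, each of which is Seifert fibered or has hyperbolic interior of finite volume.
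\end{enumerate}
\end{theorem}

\begin{theorem}[Hempel \cite{Hem87}]\label{thm: hempel}
In case \ref{geom: toroidal}, the group $\pi_1(M)$ is residually finite.
\end{theorem}

Suppose that $\pi_1(M)$ is not virtually solvable. The classification of Seifert manifolds \cite{Sco83} then gives the following. In case \ref{geom: seifert}, $M$ is finitely covered by a circle bundle over a closed orientable surface of genus at least $2$. In case \ref{geom: toroidal}, each piece is $\T^2\times I$, or is the twisted $I$-bundle over the Klein bottle, or has a fundamental group containing the free group $F_2$ of rank $2$. At least one piece is of the last kind, since otherwise $M$ would be finitely covered by a torus bundle.

\section{A condition for transitivity}\label{sec: criterion}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Let $\delta$ be as in \ref{H: product}. As periodic orbits are dense and $M$ is compact, there are periodic orbits $\gamma_1,\dots,\gamma_m$ whose open $\delta/2$-neighborhoods cover $M$. Let $\oM$ be a cover in which all their lifts are periodic, and let $\cO$ be the set of these lifts. The open $\delta/2$-neighborhoods of the orbits in $\cO$ cover $\oM$.

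\begin{claim}\label{claim: dense leaves}
For every $\alpha\in\cO$, the leaves $W^s(\alpha)$ and $W^u(\alpha)$ are dense in $\oM$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: dense leaves}]
Let $U$ be a nonempty open set, and let $\cO_U$ be the set of $\alpha\in\cO$ such that $W^s(\alpha)$ meets $U$. By \ref{H: expansion} and \ref{H: product}, if $x\in U$ and $t$ is large, then every $\beta\in\cO$ with $d(\oflow^t(x),\beta)<\delta$ belongs to $\cO_U$. In particular, $\cO_U$ is not empty.

Suppose that $\alpha\in\cO_U$ and $\beta\in\cO$ satisfy $d(\alpha,\beta)<\delta$, and pick $x\in U\cap W^s(\alpha)$. Since $\alpha$ is periodic, the forward orbit of $x$ accumulates on every point of $\alpha$. Hence $d(\oflow^t(x),\beta)<\delta$ for some arbitrarily large $t$, and $\beta\in\cO_U$.

It follows that the $\delta/2$-neighborhoods of $\bigcup\cO_U$ and of $\bigcup(\cO\setminus\cO_U)$ are disjoint. They are open and cover the connected manifold $\oM$, so $\cO_U=\cO$. Thus each $W^s(\alpha)$ is dense. Reversing time gives the same for $W^u(\alpha)$.
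\end{proof}

Now let $U,V$ be nonempty open sets and fix $\alpha\in\cO$. Choose $x\in U\cap W^s(\alpha)$ and $y\in V\cap W^u(\alpha)$. Since $\alpha$ is periodic, there are arbitrarily large $t$ and $s$ with $d(\oflow^t(x),\oflow^{-s}(y))<\delta$. By \ref{H: expansion} and \ref{H: product}, the set $\oflow^{t+\tau+s}(U)$ meets $V$ for some $|\tau|\leq1$. So the open set $\bigcup_{T>0}\oflow^{-T}(V)$ is dense. Letting $V$ run over a countable basis, Baire's theorem gives a dense forward orbit.
\end{proof}

\section{Quotients by high powers}\label{sec: quotient}

We first treat hyperbolic manifolds, and then reduce Theorem \ref{thm: quotient} to that case.

\subsection{Hyperbolic manifolds}

In this subsection, $X$ is either a closed hyperbolic $3$-manifold or a complete hyperbolic pair of pants without cusps. In the second case $\pi_1(X)=F_2$. In both cases, $X$ has infinitely many primitive closed geodesics, their nonzero powers are essential, and every essential loop is freely homotopic to such a power.

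\begin{lemma}\label{lem: hyperbolic}
For every finite set $F\subset\pi_1(X)$, the group $\pi_1(X)/\ncl{F^n}$ is infinite for all large $n$.
\end{lemma}

\begin{proof}
Choose primitive closed geodesics $c_0,c_1,\dots,c_r$ with distinct images, such that each element of $F$ is freely homotopic to a power of one of $c_1,\dots,c_r$. The group
\[
Q=\pi_1(X)/\ncl{c_1^n,\dots,c_r^n}
\]
is a quotient of $\pi_1(X)/\ncl{F^n}$. So it is enough to show that $c_0$ has infinite order in $Q$ when $n$ is large.

These geodesics have finitely many intersections and self-intersections. Hence there are disjoint embedded open round balls $B_1,\dots,B_r$ such that $c_i$ passes through $B_i$ exactly once, along a diameter, and no other $c_j$, $0\leq j\leq r$, meets $B_i$. Let $\omega$ be a smooth $1$-form with compact support in $B=\bigcup B_i$ whose integral along each of these diameters is $1$. Put $C=\max\|d\omega\|$, and take
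\[
n>3\pi C.
\]

Call a loop $c_i^a$ \emph{good} if $a=0$, or if $i\geq1$ and $n$ divides $a$. Call it \emph{bad} otherwise. For each $i$, the good exponents form a subgroup of $\Z$. A \emph{diagram} is a map $f\colon P\to X$, where $P$ is a compact, connected, oriented planar surface, such that each boundary circle maps to some $c_i^a$, up to reparametrization, and exactly one of these loops is bad.

Suppose that $c_0$ has finite order in $Q$. Then a nonzero power of $c_0$ is a product of conjugates of $c_1^{\pm n},\dots,c_r^{\pm n}$, so a diagram exists. Choose one with the least number $k$ of good circles. Since a bad loop is essential, $k\geq1$. No circle has exponent $0$, since we could cap it off with a disk. So each good circle runs at least $n$ times around one of $c_1,\dots,c_r$. Therefore $\partial P\cap f^{-1}(B)$ consists of at least $nk$ arcs, each mapped onto a diameter. We call these arcs \emph{crossings}.

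Put one vertex on each boundary circle. Cutting along $k$ arcs, from one vertex to each of the others, turns $P$ into a $(3k+1)$-gon, which we divide into $3k-1$ triangles. Homotope $f$, fixing the vertices, so that each triangle is mapped as a straight simplex.\footnote{In the hyperboloid model, the straight simplex with vertices $v_0,v_1,v_2$ sends $(t_0,t_1,t_2)$ to the radial projection of $\sum t_jv_j$. This map is smooth, and compatible with isometries and with restriction to edges. It either is an embedding onto a geodesic triangle or has its image in a geodesic.} The boundary was already geodesic, so it is only reparametrized. A hyperbolic triangle has area less than $\pi$, so, counting area with multiplicity,
\begin{equation}\label{eq: area}
\area(f)\leq3\pi k.
\end{equation}

\begin{claim}\label{claim: one crossing}
No connected component of $f^{-1}(B)$ contains two crossings.
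\end{claim}

\begin{proof}[Proof of Claim \ref{claim: one crossing}]
Suppose that a component $U$, with $f(U)\subset B_i$, contains two crossings. Each has a point that maps to the center of $B_i$. Join these two points by a properly embedded arc in $U$, and cut $P$ along it. The image of the arc is a loop in $B_i$, hence is null-homotopic. So, after a homotopy, the new boundary circles also map to powers of $c_i$. We will find a diagram with fewer than $k$ good circles, contradicting the choice of $k$.

\begin{case}
The arc joins two different circles, mapped to $c_i^a$ and $c_i^b$. They merge into a single circle $c_i^{a+b}$, which is good if both were good, and bad if one was bad. We obtain a diagram with $k-1$ good circles.
\end{case}

\begin{case}
The arc joins a circle to itself. Since $P$ is planar, it splits into two surfaces $P'$ and $P''$, and the circle $c_i^{a+b}$ splits into circles $c_i^a$ and $c_i^b$ with $a,b\neq0$. These loops are essential, so neither surface is a disk. Together the two surfaces have $k+2$ boundary circles, so each has at most $k$. It remains to see that one of them has exactly one bad circle.

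If $c_i^{a+b}$ is bad, then one of the new circles is bad, and it is the only bad circle of its surface. If $c_i^{a+b}$ is good, say that the bad circle of $P$ lies in $P'$. Either both new circles are good, and $P'$ gives a diagram, or both are bad, and $P''$ does.\qedhere
\end{case}
\end{proof}

Let $U$ be a component of $f^{-1}(B)$ that contains a crossing. The form $f^*\omega$ vanishes near the frontier of $U$ in $P$, so its restriction to $U$ extends by zero to a piecewise smooth form on $P$. By Claim \ref{claim: one crossing} and Stokes' theorem,
\[
1=\left|\int_{U\cap\partial P}f^*\omega\right|=\left|\int_Uf^*d\omega\right|\leq C\area(f|_U).
\]
By the claim again, there are at least $nk$ such components. Summing over them and using \eqref{eq: area}, we get $nk\leq3\pi Ck$. This contradicts the choice of $n$.
\end{proof}

\subsection{General $3$-manifolds}

\begin{lemma}\label{lem: surjection}
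Let $M$ be as in Theorem \ref{thm: quotient}. Then a finite-index subgroup of $\pi_1(M)$ maps onto $\pi_1(X)$, for some $X$ as in Lemma \ref{lem: hyperbolic}.
\end{lemma}

\begin{proof}
After passing to a double cover, we may assume that $M$ is orientable and apply Theorem \ref{thm: geometrization}. In case \ref{geom: hyperbolic}, take $X=M$. In case \ref{geom: seifert}, a finite-index subgroup maps onto a surface group of genus at least $2$, hence onto $F_2$.

In case \ref{geom: toroidal}, the group of each piece $V$ injects into $\pi_1(M)$. If $\pi_1(V)$ contains $F_2$, choose a nontrivial commutator $[x^2,y^2]$ with $x,y\in\pi_1(V)$. If $V$ is a twisted $I$-bundle, choose any nontrivial commutator in $\pi_1(V)$. By Theorem \ref{thm: hempel}, some homomorphism $q$ from $\pi_1(M)$ to a finite group kills none of these finitely many elements. Let $\hat M$ be the finite cover associated to $\ker q$.

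If $T$ is a boundary torus of $V$, then each piece of $\hat M$ above $V$ has $[q(\pi_1(V)):q(\pi_1(T))]$ boundary tori above $T$. Since $q(\pi_1(T))$ is abelian, this index is at least $2$ when $V$ is a twisted $I$-bundle. It is at least $3$ when $\pi_1(V)$ contains $F_2$, because a subgroup of index at most $2$ contains all squares. A piece above $\T^2\times I$ has two boundary tori. So, in the finite connected graph dual to the tori in $\hat M$, every vertex has valence at least $2$ and some vertex has valence at least $3$. This graph has negative Euler characteristic, and $\pi_1(\hat M)$ maps onto its fundamental group, hence onto $F_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: quotient}]
Let $\rho\colon K\to\pi_1(X)$ be the surjection given by Lemma \ref{lem: surjection}, and write $\pi_1(M)=Kt_1\cup\dots\cup Kt_d$. The subgroup $K$ contains the $d!$-th power of every element of $\pi_1(M)$. In particular, it contains the finite set
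\[
E=\{t_j\,g^{d!}\,t_j^{-1}\mid g\in F,\ 1\leq j\leq d\}.
\]
For $\ell\geq1$ and $n=\ell\cdot d!$, the $\pi_1(M)$-conjugates of the elements $g^n$, $g\in F$, are exactly the $K$-conjugates of the elements $h^\ell$, $h\in E$. So $N=\ncl{F^n}$ lies in $K$, and $K/N$ maps onto $\pi_1(X)/\ncl{\rho(E)^\ell}$. This last group is infinite for large $\ell$ by Lemma \ref{lem: hyperbolic}, and then $N$ has infinite index in $\pi_1(M)$.
\end{proof}

\section{Existence of transitive lifts}\label{sec: main}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $M$ is not a graph manifold, then by geometrization it is hyperbolic or has a hyperbolic piece, so $\pi_1(M)$ contains $F_2$. Thus, under either hypothesis, $\pi_1(M)$ is not virtually solvable.

Let $F\subset\pi_1(M)$ be a finite set representing the orbits $\gamma_1,\dots,\gamma_m$ of Theorem \ref{thm: criterion}. By Theorem \ref{thm: quotient}, there is $n\geq1$ such that the regular cover $\oM=\widetilde M/\ncl{F^n}$ is infinite. Every lift of $\gamma_i$ to $\oM$ closes up after at most $n$ turns, so the lifted flow is transitive by Theorem \ref{thm: criterion}.
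\end{proof}

We end by checking that the hypothesis cannot be weakened. In particular, Theorem \ref{thm: main} does not extend to suspensions, contrary to what \cite[Remark 3.10]{BL25} suggests.

\begin{proposition}\label{prop: solvable}
Let $\flow$ be an Anosov flow on a closed $3$-manifold $M$ with virtually solvable fundamental group. Then no lift of $\flow$ to an infinite cover, regular or not, has a dense orbit.
\end{proposition}

\begin{proof}
Let $M'$ be a finite cover with solvable fundamental group. By a theorem of Plante \cite{Pla81}, the flow on $M'$ is orbit equivalent to the suspension of a hyperbolic matrix $A\in\mathrm{GL}_2(\Z)$. So the space of orbits in $\widetilde M$ is $\R^2$, and $\pi_1(M')=\Z^2\rtimes_A\Z$ acts on it by the maps $x\mapsto A^jx+v$. A dense orbit in $\widetilde M/H$ gives a dense $H$-orbit in $\R^2$, which is a finite union of orbits of $H'=H\cap\pi_1(M')$. We show that the orbits of $H'$ are nowhere dense when $H$ has infinite index.

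If $H'\subset\Z^2$, they are closed and discrete. Otherwise, $H'\cap\Z^2$ is invariant under a nonzero power of $A$. Such a power has no rational eigenline, so $H'\cap\Z^2$ has rank $0$ or $2$. Rank $2$ would force $H'$, and hence $H$, to have finite index. So $H'$ is generated by a single area-preserving hyperbolic affine map, and each of its orbits lies in a finite union of hyperbolas and lines.
\end{proof}

\end{document}
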